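\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\def\C{\mathbb C}\def\Z{\mathbb Z}\def\F{\mathbb F}
\def\PP{\mathbb P}\def\HH{\mathbb H}
\def\g{\mathfrak g}\def\n{\mathfrak n}\def\slt{\mathfrak{sl}_2}
\def\M{\mathcal M}\def\V{\mathcal V}\def\Oc{\mathcal O}
\def\ord{\operatorname{ord}}\def\codim{\operatorname{codim}}
\let\La\Lambda \let\ga\gamma \let\ka\kappa \let\Om\Omega

\begin{document}

\title[Multidimensional hypergeometric integrals modulo $p$]
{Multidimensional Hypergeometric Integrals Modulo $p$\\ and Square Integrable Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{KZ equations, Cartier map, Selberg integral, reduction to characteristic $p$}
\subjclass[2020]{13A35, 33C60, 32G34}

\begin{abstract}
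We study the module of arithmetic solutions of the KZ equations over $\F_p$ when the complex solutions are integrals of any dimension $r$. For $\slt$ we determine this module for all odd $p$, all $\ka\in\F_p^\times$, all highest weights less than $p$, and all $r$. It is free, the Cartier map identifies it with the dual of an explicit module of symmetric polynomials, and its rank is given by two combinatorial formulas. For any simple Lie algebra, with $p$ greater than $r$ and the Coxeter number and with highest weights in the closed lowest alcove, we show that the space of arithmetic solutions is dual to a space of square integrable $r$-forms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The KZ equations \cite{KZ} are solved over $\C$ by $r$-dimensional hypergeometric integrals \cite{SV1}. Replacing integration by extraction of coefficients, Schechtman and Varchenko \cite{SV2} obtained polynomial solutions over $\F_p$, called {\it arithmetic} or {\it $p$-hypergeometric}. The problem is to count the independent arithmetic solutions and to explain their number.

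For $\slt$ and $r=1$ this was done by Slinkin and Varchenko \cite[Corollary 3.3, Theorems 6.2, 7.4]{SlV}. The module of arithmetic solutions is free, and the Cartier map makes it dual to a space of regular differentials on a curve. Varchenko and Vologodsky \cite{VV} added that for $r=1$, for $n$ highest weights equal to $1$, and for $p\nmid n$, these solutions generate all solutions, unless they are all zero.

For $r>1$ the results known to us concern the $n$-th tensor power of the vector representation of $\slt$. Varchenko \cite{V1} found the rank and identified it with a dimension of square integrable forms. He assumes that $\ka$ is prime, $n\equiv2r-1\pmod\ka$, and $p$ is large and lies in a specified half of the residue classes modulo $\ka$. Belkale, Mukhin and Varchenko \cite{BMV} treated $\ka=\pm2$ for odd $n$. They also showed that there can be solutions which are not arithmetic.

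Our first main result, Theorem \ref{A}, extends the theorem of \cite{SlV} to all $r$, all $\ka$, all odd $p$, and all highest weights less than $p$. For example, let all highest weights be $1$ and let $\ga\ka\equiv1\pmod p$, $0<\ga<p$. Then the rank is the number of walks from $0$ to $n-2r$, with $n$ steps $\pm1$, that never step down from a point $\lfloor mp/\ga\rfloor$, $m\in\Z$.

Our second main result, Theorem \ref{B}, gives the duality with square integrable forms for every simple Lie algebra. It requires $p>r$. For $\g\ne\slt$ we do not know whether this condition can be dropped, or whether the module is free over the polynomial ring.

The paper is organized as follows. Section \ref{s2} defines the solutions and Section \ref{s3} states the results. In Section \ref{s4} we bound the image of the Cartier map. In Section \ref{s5} we study the relevant symmetric polynomials. Theorem \ref{A} is proved in Section \ref{s6} and Theorem \ref{B} in Section \ref{s7}.

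\section{KZ equations}\label{s2}

\subsection{Description of equations}
Let $\g$ be a simple Lie algebra, with the scalar product normalized by $(\alpha,\alpha)=2$ for short roots. Fix dominant integral weights $\La_1,\dots,\La_n$, $n\ge1$, and simple roots $\beta_1,\dots,\beta_r$, repetitions allowed.

\subsubsection{Assumptions}
{\it The prime $p$ exceeds the Coxeter number of $\g$, and $\langle\La_a+\rho,\alpha^\vee\rangle\le p$ for all $a$ and all positive roots $\alpha$. We fix $\ka\in\F_p^\times$ and the integer $\ga$ with $0<\ga<p$, $\ga\ka\equiv1\pmod p$.}

For $\slt$ this means that $p$ is odd and $\La_a<p$. Let $L_a$ be the Weyl module over $\F_p$ with highest weight $\La_a$ and highest vector $v_a$. It is irreducible, and its singular vectors are the multiples of $v_a$, see \cite[II.3, II.5.6]{J}. Put $L=L_1\otimes\dots\otimes L_n$. We consider the equations
\begin{equation}\label{KZ}
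\frac{\partial I}{\partial z_a}=\frac1\ka\sum_{b\ne a}\frac{\Om^{(a,b)}-(\La_a,\La_b)}{z_a-z_b}\,I,\qquad a=1,\dots,n,
\end{equation}
where $\Om$ is the Casimir element and $I(z)$ is a singular vector in $L$ of weight $\sum\La_a-\sum\beta_i$.

\subsection{Solutions over $\F_p$}
Choose positive integers $c_{ij}\equiv\ga(\beta_i,\beta_j)$ and $M_{ia}\equiv-\ga(\beta_i,\La_a)$ modulo $p$. They should depend on $i,j$ only through $\beta_i,\beta_j$, and $c_{ij}$ should be even if $\beta_i=\beta_j$. The {\it master polynomial} is
\[
\Phi(t,z)=\prod_{i<j}(t_i-t_j)^{c_{ij}}\prod_{i,a}(t_i-z_a)^{M_{ia}}.
\]
Let $f_i$ be the Chevalley generator of weight $-\beta_i$. Let $\mathbf w$ run over the distributions of $1,\dots,r$ into $n$ ordered lists. To the $a$-th list $(i_1,\dots,i_k)$ assign the vector $f_{i_1}\cdots f_{i_k}v_a$ and the function $1/(t_{i_1}-t_{i_2})\cdots(t_{i_{k-1}}-t_{i_k})(t_{i_k}-z_a)$, which is $1$ for $k=0$. Let $f_{\mathbf w}v$ and $\omega_{\mathbf w}$ be the products of these over $a$. The {\it weight function} is $W=\sum\omega_{\mathbf w}f_{\mathbf w}v$. Both $\Phi$ and $W$ are invariant under the group $\Sigma\subset S_r$ of permutations preserving $(\beta_1,\dots,\beta_r)$.

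The definition of $W$ makes sense for arbitrary $f_i\in\n_-$ and arbitrary vectors $v_a$. Partial fractions in $t_i$ give
\begin{equation}\label{pf}
W=\sum_a\frac{W^{i,a}}{t_i-z_a}+\sum_{j\ne i}\frac{W^{ij}}{t_i-t_j}.
\end{equation}
Here $W^{i,a}$, $W^{ij}$ are weight functions of the variables other than $t_i$, with $v_a$ replaced by $f_iv_a$, respectively $f_j$ replaced by $[f_i,f_j]$.

Define the {\it Cartier map}, linear over functions of $z$, by
\[
C\Big(\sum_mF_m\,t_1^{m_1}\cdots t_r^{m_r}\Big)=\sum_{l_1,\dots,l_r\ge1}F_{l_1p-1,\dots,l_rp-1}\;x_1^{l_1-1}\cdots x_r^{l_r-1}.
\]
It kills all derivatives $\partial F/\partial t_i$, and $C(g(t^p)F)=g(x)C(F)$.

\begin{thm}[{\cite[Sections 2, 4]{SV2}}]\label{SV}
The coefficients of the polynomial $C(\Phi W)$ in $x$ are singular vectors satisfying \eqref{KZ}.
\end{thm}

Put $y_a=z_a^p$ and $\Oc=\F_p[y_1,\dots,y_n]$. The {\it module of arithmetic solutions} $\M$ is the $\Oc$-span of these coefficients. It does not depend on the choice of exponents, since increasing them multiplies $C(\Phi W)$ by a polynomial in $x,y$ with lexicographically leading $x$-coefficient $1$.

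\section{Main results}\label{s3}

\subsection{Square integrable forms}
For a nonempty $I\subset\{1,\dots,r\}$ let $\deg_I$ be the total degree in the $x_i$, $i\in I$. An {\it edge} is a subspace $\{x_i=y_a,\ i\in I\}$, or a diagonal $\{x_i=x_j,\ i,j\in I\}$ with $|I|\ge2$. For distinct elements $y_1,\dots,y_n$ of a field, let $S_y$ be the space of $\Sigma$-invariant polynomials $u(x)$ such that for all edges $X$ and all $I$,
\begin{equation}\label{S}
\ord_Xu+\codim X>\tfrac1p\ord_X\Phi(x,y),\qquad \deg_Iu+|I|\le\tfrac1p\deg_I\Phi(x,y).
\end{equation}
Over $\C$ these conditions say that $|u|^2|\Phi|^{-2/p}\prod(1+|x_i|^2)^{-\epsilon}$ is integrable for every $\epsilon>0$. This is the standard criterion for arrangements, see \cite[Section 5.1]{V1}. If no $\deg_I\Phi$ is divisible by $p$, they say that the form $u\,\Phi^{-1/p}dx_1\wedge\dots\wedge dx_r$ is square integrable.

\subsection{The case of $\slt$}\label{s32}
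Omitting trivial factors, let $0<\La_a<p$. Take $c_{ij}=2\ga$ and $M_{ia}=M_a$ with $0<M_a<p$. Put $|M|=\sum_{a=1}^nM_a$. Then
\[
W=\sum_JW_J\,f^{j_1}v_1\otimes\dots\otimes f^{j_n}v_n,\qquad W_J=\sum_\sigma\prod_i\frac1{t_i-z_{\sigma(i)}},
\]
where $\sum j_a=r$, $0\le j_a\le\La_a$, and $\sigma$ runs over the maps with $|\sigma^{-1}(a)|=j_a$. Define integers $N,M_\infty,\ell,k_a,k_\infty$ by
\begin{gather}
|M|+2(r-1)\ga=p(N+2)-M_\infty,\qquad 1\le M_\infty\le p,\notag\\
\ell=\Big\lfloor\frac{p-1}\ga\Big\rfloor,\qquad k_a=\Big\lceil\frac{p-M_a}\ga\Big\rceil,\qquad k_\infty=1+\Big\lfloor\frac{p-M_\infty}\ga\Big\rfloor.\label{data}
\end{gather}
Write $x^{[j]}$ for $j$ arguments equal to $x$, and $m_+=\max(m,0)$. Let $\V$ be the $\Oc$-module of symmetric polynomials $u(x_1,\dots,x_r)$ such that, for $1\le j\le\min(\ell,r)$:
\begin{enumerate}
\item[(V1)] if $r>\ell$, then $u(x^{[\ell]},x',\dots)$ is divisible by $(x-x')^2$;
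\item[(V2)] $u(x^{[j]},\dots)$ is divisible by $g_j(x)=\prod_{a=1}^n(x-y_a)^{(j-k_a)_+}$;
\item[(V3)] $u(x^{[j]},\dots)$ has degree at most $jN-(j-k_\infty)_+$ in $x$.
\end{enumerate}
Put $\phi(j)=j(N+2)-\sum_{a\in\{1,\dots,n,\infty\}}(j-k_a)_+$ and
\begin{equation}\label{ferm}
d=\sum_{m_1+2m_2+\dots+\ell m_\ell=r}\ \prod_{j=1}^\ell\binom{P_j+m_j}{m_j},\qquad P_j=\phi(j)-2\sum_i\min(i,j)\,m_i.
\end{equation}
Here $\binom{P+m}m$ means $1$ if $m=0$, and $0$ if $m>0>P$.

Call a triple of integers $(A,M,k)$, with $0\le A,M<p$ and $k\ge0$, {\it admissible} if
\begin{enumerate}
\item[(a)] $p\nmid M+i\ga$ for $0\le i<k$;
\item[(b)] $A+M+2(k-1)\ga<p^2$;
\item[(c)] $\nu\ge k$, where
$\nu=\sum_{i=1}^k\big(\lfloor\frac{A+M+(k+i-2)\ga}p\rfloor-\lfloor\frac{A+(i-1)\ga}p\rfloor-\lfloor\frac{M+(i-1)\ga}p\rfloor-\lfloor\frac{i\ga}p\rfloor\big)$.
\end{enumerate}
For $M=M_a$, condition (a) says that $k\le\La_a$. Call $J=(j_1,\dots,j_n)$ {\it admissible} if all triples $(A_a,M_a,j_a)$ are admissible, where $A_a$ is the remainder of $\sum_{b<a}(M_b+2\ga j_b)$ modulo $p$.

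\begin{thm}\label{A}
Let $\g=\slt$ and let $r\ge1$ be arbitrary.
\begin{enumerate}
\item[(i)] The $\Oc$-modules $\V$ and $\M$ are free of rank $d$. The map $\xi\mapsto\xi(C(\Phi W))$ is an isomorphism $\operatorname{Hom}_\Oc(\V,\Oc)\to\M$.
\item[(ii)] The rank $d$ equals the number of admissible $J$ with $\sum j_a=r$.
\item[(iii)] The rank $d$ equals $\dim_\C S_y$ for any distinct complex $y_1,\dots,y_n$.
\end{enumerate}
\end{thm}

\subsection{Examples}
For $r=1$ we get $d=N+1=\lfloor|M|/p\rfloor$, as in \cite{SlV}. If $\ga>p/2$, then $\ell=1$ and $d=\binom{N+2-r}r$. This range contains the case of \cite{V1}.

Let all $\La_a=1$. Then $(A_a,M_a,1)$ is admissible if and only if $A_a\ge\ga$. We have $A_a\equiv-\ga\lambda$, where $\lambda=\sum_{b<a}(1-2j_b)$. So $A_a<\ga$ exactly when $\lambda=\lfloor mp/\ga\rfloor$ for some $m$, which gives the rule stated in the introduction. In particular, let $\ka\ge3$ be an integer dividing $p+1$, and let $0\le n-2r\le\ka-2$. Then the walks stay in $[0,\ka-2]$, and $d$ is the Verlinde number of level $\ka-2$.

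For $p=7$, $\ga=2$, $n=7$, $r=2$, there are $8$ walks, and \eqref{ferm} gives $6+2$.

\subsection{The case of arbitrary $\g$}

\begin{thm}\label{B}
Let $p>r$. Let $z_1,\dots,z_n$ be distinct elements of a field of characteristic $p$, and $y_a=z_a^p$. Then the coordinates of the $L$-valued polynomial $C(\Phi W)$ span $S_y$. Hence $\xi\mapsto\xi(C(\Phi W))$ is an isomorphism of $S_y^*$ onto the span of the values at $z$ of the arithmetic solutions.

The number $\dim S_y$ does not depend on $z$. It equals the rank of $\M$, and also $\dim_\C S_{y'}$ for generic $y'\in\C^n$.
\end{thm}

\section{Cartier map}\label{s4}

\subsection{Orders and degrees}
We use the same letter for an edge in the variables $(t,z)$ and in the variables $(x,y)$.

\begin{lem}\label{ord}
For a polynomial $F$ and an edge $X$ of codimension $c$,
\[
p(\ord_XC(F)+c)\ge\ord_XF+c,\qquad p(\deg_IC(F)+|I|)\le\deg_IF+|I|.
\]
\end{lem}
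\begin{proof}
A monomial of degree $m$ in the $c$ linear equations of $X$ contains at least $(m-c(p-1))/p$ factors which are $p$-th powers of these equations. The map $C$ turns such factors into the equations of $X$ in $x,y$. The second inequality is clear.
\end{proof}

\begin{thm}\label{in}
For any $r$ and distinct $z_a$, the coordinates of $C(\Phi W)$ lie in $S_y$.
\end{thm}
\begin{proof}
Apply \eqref{pf} successively to the variables $t_i$, $i\in I$. Then $W$ becomes a sum of terms $W'\prod_{i\in I}(t_i-b_i)^{-1}$. Here $W'$ is a weight function of the variables outside $I$, and $b_i$ is a point $z_a$ or a variable not yet eliminated. Hence $\deg_IW\le-|I|$ and $\ord_XW\ge-\codim X$. By Lemma \ref{ord} it remains to prove that the first inequality in \eqref{S} is strict.

Let $X$ be a diagonal. A term with a pole of order $|I|-1$ contains a commutator of all the $f_i$, $i\in I$. So strictness is clear unless $\beta=\sum_{i\in I}\beta_i$ is a root. In that case
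\[
\ord_X\Phi\equiv\ga\,\tfrac{(\beta,\beta)}2\,\big(1-\langle\rho,\beta^\vee\rangle\big)\not\equiv0\pmod p,
\]
since $1<\langle\rho,\beta^\vee\rangle<p$. Thus equality is impossible.

Let $X=\{t_i=z_a,\ i\in I\}$. Let $\Phi_I,W_I$ be the master polynomial and weight function of the variables $t_i$, $i\in I$, and the single module $L_a$. The part of $\Phi W$ of order $\ord_X\Phi-|I|$ is obtained by substituting $\Phi_IW_I$ for $v_a$ in an expression involving only the other variables. By Theorem \ref{SV} the coefficients of $C(\Phi_IW_I)$ are singular vectors of $L_a$ below the highest weight, so they vanish. Hence $C$ kills this part. Lemma \ref{ord}, applied to the rest, gives the strict inequality.
\end{proof}

\subsection{The case of $\slt$}
If $u$ is symmetric and $j+1$ is invertible, then
\begin{equation}\label{dbl}
u(x^{[j+1]},\dots)=0\quad\Longrightarrow\quad(x-x')^2\mid u(x^{[j]},x',\dots).
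\end{equation}
To see this, differentiate the left-hand identity in $x$.

Put $\theta=\ga/p$ and $\mu_a=M_a/p$, including $a=\infty$. Then $\ell$, $k_a$, $k_\infty$ are the largest integers with
\begin{equation}\label{max}
\ell\theta<1,\qquad\mu_a+(k_a-1)\theta<1,\qquad\mu_\infty+(k_\infty-1)\theta\le1.
\end{equation}
In the next lemma we allow $M_a=0$.

\begin{lem}\label{eq}
For distinct $y_a$, conditions {\rm(V2), (V3)} are equivalent to the inequalities
\begin{equation}\label{ineq}
\begin{aligned}
p(\ord_{x_1=\dots=x_j=y_a}u+j)&>jM_a+j(j-1)\ga,\\
p(\deg_{\{1,\dots,j\}}u+j)&\le j|M|+j(2r-j-1)\ga,
\end{aligned}
\qquad 1\le j\le\min(\ell,r).
\end{equation}
\end{lem}
\begin{proof}
The first inequality reads $\ord u>j(\mu_a+(j-1)\theta-1)$. For $j\le k_a$ both conditions at $y_a$ are empty. For $j=k_a+1$ both say that $u(y_a^{[k_a+1]},\dots)=0$. This vanishing means that each monomial of $u$ in the $x_i-y_a$ omits at most $k_a$ variables. For $j>k_a$ it gives
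\[
\ord u\ge j-k_a\ge j(j-k_a)\theta>j(\mu_a+(j-1)\theta-1),
\]
so it implies both conditions.

The second inequality reads $jN-\deg u\ge j(\mu_\infty+(j-1)\theta-1)$. For $j=1$ it says that $u$ has degree at most $N$ in each variable. For larger $j$ apply the same argument to $u(1/x)\prod x_i^N$.
\end{proof}

\begin{cor}\label{inV}
All $C(\Phi W_J)$ lie in $\V\otimes_\Oc\F_p[z]$.
\end{cor}
\begin{proof}
Theorem \ref{in} gives \eqref{ineq}. Since $(\ell+1)\theta\ge1$, it also gives vanishing on the diagonal of $\ell+1$ variables. If $\ga\ge2$, then $\ell+1<p$, and (V1) follows from \eqref{dbl}.

Let $\ga=1$, so $\ell=p-1$, and let $r\ge p$. Over $\Z$ write $\Phi W_J=\Delta^2H$, where $\Delta=\prod_{i<j\le p}(t_i-t_j)$. On setting $t_1=\dots=t_p=t$, the terms of $W_J$ combine with coefficients $p!/i_1!\cdots i_n!$, where all $i_a<p$. Hence $H(t^{[p]},\dots)=pH_1(t,\dots)$. By symmetry, $\partial H/\partial t_i=H_1'(t)$ on this diagonal for every $i\le p$. Thus modulo $p$,
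\[
\Phi W_J=\Big(\sum_{i\le p}\frac\partial{\partial t_i}\Big)\Big(\Delta^2H_1(t_p)\sum_{i<p}(t_i-t_p)\Big)+F,
\]
where $F$ has order at least $p(p-1)+2$ along the diagonal. The map $C$ kills the first summand. By Lemma \ref{ord}, $C(F)$ has order at least $2$. This gives (V1).
\end{proof}

\section{Symmetric polynomials}\label{s5}

In this section $N\in\Z$ and $\ell,k_1,\dots,k_n,k_\infty\ge1$ are arbitrary. The field $K$ has characteristic $0$ or greater than $\ell$, and $y\in K^n$ is arbitrary. Let $U(\ell,r)$ be the space of symmetric polynomials satisfying (V1), (V2), and let $V(\ell,N,r)$ be its subspace defined by (V3). For $r=0$ both spaces are $K$. For $\ell=0<r$ we set both equal to $0$.

\begin{thm}\label{dim}
The dimension of $V(\ell,N,r)$ is the number $d$ in \eqref{ferm}.
\end{thm}

The filtration used below goes back to Feigin and Stoyanovsky \cite{FS}. See \cite{FJKLM} for closely related spaces and fermionic formulas.

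\subsection{Filtration}
Let $G_m$ consist of those $u$ which vanish when $m+1$ disjoint groups of $\ell$ variables are each set equal. Put $G_{-1}=0$. For $u\in G_m$, conditions (V1), (V2) give
\begin{equation}\label{res}
u(x_1^{[\ell]},\dots,x_m^{[\ell]},s)=u'(x;s)\prod_{i<j}(x_i-x_j)^{2\ell}\prod_{i,j}(x_i-s_j)^2\prod_ig_\ell(x_i).
\end{equation}
The polynomial $u'$ is symmetric in $x$ and in $s$, and it vanishes when $\ell$ of the $s_j$ coincide. By \eqref{dbl}, it lies in $U(\ell-1,r-m\ell)$ as a function of $s$.

If $u$ also satisfies (V3), then $u'$ lies in $V(\ell-1,N-2m,r-m\ell)$ and has degree at most $P=\phi(\ell)-2r$ in each $x_i$. The kernel of $u\mapsto u'$ is $G_{m-1}$. Therefore
\begin{equation}\label{rec}
\dim V(\ell,N,r)\le\sum_m\binom{P+m}m\dim V(\ell-1,N-2m,r-m\ell).
\end{equation}
Iterating, we get $\dim V(\ell,N,r)\le d$.

\begin{lem}\label{span}
The space $U(\ell,r)$ is spanned by the polynomials
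\begin{equation}\label{col}
\sum_{(I_1,\dots,I_\ell)}\ \prod_{c=1}^\ell\Big(q_c(x_{I_c})\prod_{i<j\in I_c}(x_i-x_j)^2\prod_{i\in I_c}\ \prod_{a:\,k_a<c}(x_i-y_a)\Big),
\end{equation}
where the sum is over the ordered partitions of $\{1,\dots,r\}$ with given sizes $|I_1|\ge\dots\ge|I_\ell|\ge0$, and the $q_c$ are symmetric. The map $u\mapsto u'$ sends $G_m\subset U(\ell,r)$ onto $K[x_1,\dots,x_m]^{S_m}\otimes U(\ell-1,r-m\ell)$.
\end{lem}
\begin{proof}
In a nonzero term of \eqref{col}, equal variables lie in different sets $I_c$. This gives (V1) and (V2), and shows that $u\in G_m$ for $m=|I_\ell|$.

In the substitution \eqref{res} each $I_c$ contains one copy of each $x_i$. So $u'$ is $(\ell!)^mq_\ell(x)$ times a polynomial \eqref{col} in $s$ for $\ell-1$, with $q_c(x,s_{I_c})$ in place of $q_c$. Every symmetric polynomial in $s_{I_c}$ is a combination of polynomials symmetric in $(x,s_{I_c})$, with coefficients symmetric in $x$. Both claims now follow by induction on $\ell$.
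\end{proof}

\subsection{Integrability}

\begin{lem}\label{L2}
Let $K=\C$, let the $y_a$ be distinct, and let $0<\theta<1$, $0\le\mu_a<1$. Let $\ell,k_1,\dots,k_n$ be the largest integers satisfying \eqref{max}. A symmetric polynomial $u$ lies in $U(\ell,r)$ if and only if $|u|^2\prod_{i<j}|x_i-x_j|^{-4\theta}\prod_{i,a}|x_i-y_a|^{-2\mu_a}$ is locally integrable.
\end{lem}
\begin{proof}
Local integrability means that along the edges involving $k$ variables,
\[
\ord u+k-1>k(k-1)\theta\ \text{ on diagonals},\qquad \ord u+k>k\mu_a+k(k-1)\theta\ \text{ at }y_a.
\]
Taking $k=\ell+1$ and $k=k_a+1$ gives (V1) and (V2).

Conversely, consider a term of \eqref{col} in which $n_c$ of the $k$ variables lie in $I_c$. On the diagonal its order is at least $\sum n_c^2-k$, and
\[
\textstyle\sum n_c^2-1\ge\max(k,k^2/\ell)-1>k(k-1)\theta.
\]
At $y_a$ there is nothing to check if $k\le k_a$. Let $k>k_a$, put $b=\min(k_a,\ell)$, and let $e_c=1$ for $c\le b$ and $e_c=0$ otherwise. The order is at least $\sum n_c(n_c-e_c)$. Since the $n_c$ are integers, the sequences $n_c$ and $n_c-e_c$ are similarly ordered. By Chebyshev's sum inequality,
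\[
\textstyle\sum n_c(n_c-e_c)\ge k(k-b)/\ell>k\big(\mu_a+(k-1)\theta-1\big).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{dim}}
The linear equations defining $V(\ell,N,r)$ have coefficients in $\Z[y]$. By semicontinuity it suffices to prove equality in \eqref{rec} for $K=\C$ and distinct $y_a$. If $P<0$, then $V(\ell,N,r)=V(\ell-1,N,r)$, and equality holds. Let $P\ge0$.

A M\"obius transformation turns (V3) into (V2) at one more point. So the conditions define a subsheaf $\mathcal F(\ell,N,r)$ of $\Oc_{\PP^r}(N)$ on $\PP^r=\operatorname{Sym}^r\PP^1$, with global sections $V(\ell,N,r)$. Apply Lemma \ref{span} on the charts $\operatorname{Sym}^r(\PP^1\setminus\mathrm{pt})$. It shows that this sheaf has a filtration whose quotients are the direct images, under finite maps, of
\[
\Oc_{\PP^m}(P)\boxtimes\mathcal F(\ell-1,N',r'),\qquad N'=N-2m,\quad r'=r-m\ell.
\]
It suffices to show that $\mathcal F(\ell-1,N',r')$ has no higher cohomology. We may assume $\ell\ge2$ and $r'\ge1$.

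On $(\PP^1)^{r'}$ consider the $\mathbb Q$-divisor
\[
Z=\frac2\ell\sum_{i<j}\{x_i=x_j\}+\sum_{i}\sum_{a\in\{1,\dots,n,\infty\}}\Big(1-\frac{k_a}\ell\Big)_+\{x_i=y_a\},\qquad y_\infty=\infty.
\]
By Lemma \ref{L2} with $\theta=1/\ell$, our sheaf is the invariant part of the direct image of $\Oc(N',\dots,N')\otimes\mathcal J(Z)$, where $\mathcal J(Z)$ is the multiplier ideal. Subtracting $Z$ and the canonical class from $\Oc(N',\dots,N')$ leaves degree $(P+2)/\ell>0$ on each factor. This difference is ample, so the higher cohomology vanishes by Nadel's theorem \cite[Theorem 9.4.8]{La}. \qed

\section{Module of arithmetic solutions for $\slt$}\label{s6}

Let $K$ have characteristic $p$ and let the $y_a$ be distinct. For any integers $M_a\ge0$, let $V(M_1,\dots,M_n;r)$ be the space defined by (V1) and \eqref{ineq}. Adding $p$ to $M_a$ multiplies this space by $\prod_i(x_i-y_a)$. If all $M_a<p$, it is $V(\ell,N,r)$ with the data \eqref{data}.

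\subsection{Two points and the Selberg integral}
Coefficients of the following polynomial are the $\F_p$-Selberg integrals, studied in \cite{RV,V2}.

\begin{lem}\label{sel}
Let $F=\prod_{i<j\le k}(t_i-t_j)^{2\ga}\prod_{i\le k}t_i^A(1-t_i)^{M-1}$. If $(A,M,k)$ is admissible, then $C(F)\ne0$ over $\F_p$.
\end{lem}
\begin{proof}
Let $k\ge1$. Selberg's formula \cite[(4.1)]{RV} reads
\[
\int_{[0,1]^k}F\,dt=\prod_{i=1}^k\frac{(A+(i-1)\ga)!\,(M-1+(i-1)\ga)!\,(i\ga)!}{(A+M+(k+i-2)\ga)!\;\ga!}.
\]
By (a) and (b), the right-hand side has $p$-adic valuation $-\nu\le-k$. The left-hand side is $\sum_mF_m/\prod(m_i+1)$, and all $m_i+1<p^2$ by (b). Hence some $F_m$ with $p\mid m_i+1$ for all $i$ is prime to $p$.
\end{proof}

\begin{lem}\label{three}
Let $0\le A,M<p$. If the space $V(A,M;k)$ for the points $0,1$ is nonzero, then it is one-dimensional and $(A,M,k)$ is admissible.
\end{lem}
\begin{proof}
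Let $k\ge1$. Label the points by $a=0,1,\infty$, so $\mu_0=A/p$, $\mu_1=M/p$, and $\sum\mu_a+2(k-1)\theta=N+2$. Put $\bar k_a=\min(k_a,\ell)$ and
\[
G(k)=\sum_{c}\ \sum_{i=1}^k\Big\lceil\frac{(i-c)_+}\ell\Big\rceil=\sum_c\sum_{s\ge0}(k-c-s\ell)_+,
\]
where $c$ runs over the four numbers $\bar k_0,\bar k_1,\bar k_\infty,\ell$.

{\it Step 1.} Fix the $\mu_a$ and $k_a$. We show by induction on $k$ that if $\sum\mu_a+2(k-1)\theta\ge N+2$ and $V(\ell,N,k)\ne0$, then this space is one-dimensional and $G(k)=kN$. Both conclusions hold for $k=0$.

If $N=0$, the space consists of constants. Hence $k\le\bar k_a$ for all $a$, and $G(k)=0$.

Let $N\ge1$ and $u\ne0$. Let $j\le\min(\ell,k)$ be maximal with $u(x^{[j]},s)\ne0$, and put $c_a=\min(j,k_a)$. By (V1)--(V3) and \eqref{dbl},
\[
u(x^{[j]},s)=u'(x,s)\,g_j(x)\prod_i(x-s_i)^2,\qquad 0\le\deg_xu'\le P:=j(N-1)+\sum c_a-2k.
\]
Put $\delta=1-j\theta$ and $\varepsilon_a=1-\mu_a-(c_a-1)\theta$. By \eqref{max}, we have $\delta,\varepsilon_0,\varepsilon_1\ge1/p$ and $\varepsilon_\infty\ge0$. The assumed inequality can be rewritten as $\sum\varepsilon_a+(N-1)\delta\le(1-P)\theta$. Hence
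\begin{equation}\label{key}
P=0,\qquad\varepsilon_0+\varepsilon_1+\varepsilon_\infty+(N-1)\delta\le\theta.
\end{equation}
If $N=1$, then $j=k$, since $u$ has degree at most $1$ in each $s_i$. If $N\ge2$, then $\delta<\theta$, so $j=\ell$. In both cases $j$ is independent of $u$, and $u\mapsto u'$ is an injective linear map.

For $N=1$ the polynomial $u'$ is constant, and $G(k)=\sum(k-c_a)=k$. For $N\ge2$ it lies in $V(\ell,N-2,k-\ell)$. The induction hypothesis applies to this space because $\ell\theta<1$. Using $P=0$, we get
\[
G(k)-G(k-\ell)=4k-\ell-\sum c_a=2k+\ell(N-2)=kN-(k-\ell)(N-2).
\]
This completes the induction.

{\it Step 2.} We check admissibility. If $N=0$, then $k\le\bar k_a$ and \eqref{max} give $\mu_1+(k-1)\theta<1$ and
\[
\mu_1=2-(\mu_0+(k-1)\theta)-(\mu_\infty+(k-1)\theta)>0.
\]
So (a) holds. If $N\ge1$, then
\[
\mu_1+(c_1-1+mj)\theta=m+1-\varepsilon_1-m\delta.
\]
By \eqref{key}, for $0\le m<N$ this number lies strictly between $m+1-\theta$ and $m+1$. So $\mu_1>0$, and the progression $\mu_1+i\theta$ skips the integers $1,\dots,N$. Also $P=0$ gives $k\le c_1+Nj$, whence $\mu_1+(k-1)\theta<N+1$. This proves (a).

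For $N\ge1$, \eqref{key} gives $N+1\le\ga<p$. So $N+2\le p$ in all cases, which gives (b). Finally, by the definition of $N$,
\[
\nu=k(N+1)-\sum_{i=1}^k\Big(\lfloor\mu_0+(i-1)\theta\rfloor+\lfloor\mu_1+(i-1)\theta\rfloor+\big(\lceil\mu_\infty+(i-1)\theta\rceil-1\big)+\lfloor i\theta\rfloor\Big).
\]
By \eqref{max}, the four summands are at most $\lceil(i-c)_+/\ell\rceil$ for $c=\bar k_0,\bar k_1,\bar k_\infty,\ell$, respectively. Hence $\nu\ge k(N+1)-G(k)=k$.
\end{proof}

\subsection{Induction on the number of points}
Let $d'$ be the number of admissible $J$ with $\sum j_a=r$. We send the last point to infinity; leading terms of this kind are also used in \cite{V1}. Put $M'=(M_1,\dots,M_{n-1})$. The total degree of $\Phi$ in $z_n,t_1,\dots,t_k$ is
\[
D_k=rM_n+k|M'|+k(2r-k-1)\ga.
\]

\begin{lem}\label{up}
Over $\F_p(y)$ we have $\dim V(M_1,\dots,M_n;r)\le d'$.
\end{lem}
\begin{proof}
Call this space $V$. For $n=0<r$ it equals $V(0,0;r)$, which is zero by Lemma \ref{three}. Let $n\ge1$, $s=y_n$, and $K_0=\F_p(y_1,\dots,y_{n-1})$. For $u\in V$ with coefficients in $K_0[s,s^{-1}]$, let $\deg_ku$ be the total degree in $s,x_1,\dots,x_k$. Put
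\[
v_k(u)=\deg_ku+k-D_k/p,\qquad v(u)=\max_{0\le k\le r}v_k(u).
\]
Let $k$ be the least index attaining the maximum. Let $\bar u$ be the top homogeneous part of $u$ for $\deg_k$, evaluated at $s=1$. We claim that
\begin{equation}\label{fac}
\bar u\in V(A,M_n;k)\otimes V(M';r-k),\qquad A=|M'|+2(r-k)\ga,
\end{equation}
where the first factor refers to $x_1,\dots,x_k$ and the points $0,1$.

The following conditions are homogeneous and pass from $u$ to $\bar u$: condition (V1) in each group, the conditions at $y_n$ and $\infty$ in the first group, and those at $y_1,\dots,y_{n-1}$ in the second. Two conditions remain. Suppose a monomial of $\bar u$ has degree $e$ in $j$ variables of the first group. Then $\deg_{k-j}u\ge\deg_ku-e$, and $v_{k-j}<v_k$ gives
\[
p(e+j)>D_k-D_{k-j}=jA+j(j-1)\ga.
\]
Suppose it has degree $e$ in $j$ variables of the second group. Then $\deg_{k+j}u\ge\deg_ku+e$, and $v_{k+j}\le v_k$ gives
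\[
p(e+j)\le D_{k+j}-D_k=j|M'|+j(2(r-k)-j-1)\ga.
\]
This proves \eqref{fac}.

The elements with $v\le0$ form a $K_0[s^{-1}]$-lattice $R$ in $V$, so $\dim V=\dim_{K_0}R/s^{-1}R$. Filter $R/s^{-1}R$ by the pair $(v,-k)$, ordered lexicographically, with $v\in(-1,0]$. Each $k$ occurs for at most one value of $v$, since $v_k\in\Z-D_k/p$. The corresponding quotient embeds in \eqref{fac} by $u\mapsto\bar u$. Now apply Lemma \ref{three} and induction on $n$.
\end{proof}

\begin{lem}\label{low}
The polynomials $C(\Phi W_J)$ with $J$ admissible are linearly independent over $\F_p[z]$.
\end{lem}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Write $J=(J',j_n)$. The degree of $\Phi W_J$ in $z_n,t_1,\dots,t_k$ is less than $D_k-k$ if $j_n>k$. If $j_n=k$, the degree is $D_k-k$, and the top part at $z_n=1$ is $\pm F\cdot\Phi'W_{J'}$. Here $F$ is the polynomial of Lemma \ref{sel} for $(A,M_n,k)$, with $A$ as in \eqref{fac}, and $\Phi'W_{J'}$ refers to $t_{k+1},\dots,t_r$ and $z_1,\dots,z_{n-1}$. Since $A\equiv A_n$ modulo $p$, we have $C(F)\ne0$.

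Suppose $\sum b_JC(\Phi W_J)=0$ is a nontrivial relation. Let $e$ be the largest degree in $z_n$ of the $b_J$, and let $k$ be the least $j_n$ among those $J$ for which it is attained. The map $C$ kills each homogeneous part of $\sum b_J\Phi W_J$ in $z_n,t_1,\dots,t_k$. Taking the part of degree $e+D_k-k$ and dividing by $C(F)$, we get a nontrivial relation among the $C(\Phi'W_{J'})$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
Corollary \ref{inV} and Lemmas \ref{up}, \ref{low} show that the $C(\Phi W_J)$ span $\V\otimes_\Oc\F_p(z)$, and that this space has dimension $d'$. By Theorem \ref{dim}, $d'=d$.

The module $\V$ is the kernel of a map of finite free graded $\Oc$-modules. By Theorem \ref{dim} this map has the same rank at every point $y$, including points with equal coordinates. Hence $\V$ is a direct summand of $\Oc[x]$. Being graded and projective, it is free.

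Choose a basis $u_1,\dots,u_d$ of $\V$ and write $C(\Phi W)=\sum I_i(z)u_i$. The coefficients of $C(\Phi W)$ are $\Oc$-combinations of the $I_i$. Conversely, the $I_i$ lie in $\M$, because $\V$ is a direct summand. They are linearly independent, because the coordinates of $C(\Phi W)$ span $\V\otimes\F_p(z)$. This proves (i) and (ii).

Finally, apply Lemma \ref{L2} on the charts of $(\PP^1)^r$, with exponent $\mu_\infty-\epsilon$ at infinity for small $\epsilon>0$. It gives $S_y=V(\ell,N,r)$ over $\C$, and (iii) follows from Theorem \ref{dim}. \qed

\section{Cartier map for arbitrary $\g$}\label{s7}

Let $p>r$. We may assume that the field $K$ is algebraically closed. The description of invariants by residues of logarithmic forms, used below, is modelled on the complex case in \cite{Lo,BBM}.

\subsection{Compactification}
Choose an auxiliary point $z_0\in K$ distinct from $z_1,\dots,z_n$. It does not enter $\Phi$. Let $Y=Y_r$ be the fiber of $\overline M_{0,n+2+r}\to\overline M_{0,n+2}$ over $(z_0,\dots,z_n,\infty)$, see \cite{Kn}. Its boundary $D$ has simple normal crossings, and $(Y,D)$ lifts to the Witt vectors. The components of $D$ correspond to collisions of the $t_i$, $i\in I$, with each other or with one of the $n+2$ points. Let $D_0$ and $D_\infty$ be the sums of the components for collisions with $z_0$ and with $\infty$. Write $\Om^i=\Om^i_Y(\log D)$ and $dt=dt_1\wedge\dots\wedge dt_r$.

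\begin{lem}\label{coh}
We have $H^q(Y,\Om^i)=0$ for $q>0$. For $b=0,\infty$ we have $H^q(Y,\Om^i(-D_b))=0$ unless $(i,q)=(r,0)$. The forms $\omega_{\mathbf w}dt$ are a basis of $H^0(Y,\Om^r(-D_0))$.
\end{lem}
\begin{proof}
The map $\pi:Y_r\to Y_{r-1}$ is a stable curve of genus $0$ with $n+r+1$ sections $s_j$. The sheaf $\Om^i$ is an extension of $\pi^*\Om^{i-1}\otimes\omega_\pi(\sum s_j)$ by $\pi^*\Om^i$, and $D_b=\pi^*D_b+s_b$.

We have $R\pi_*\Oc_Y=\Oc_{Y_{r-1}}$ and $R\pi_*\Oc_Y(-s_b)=0$. By taking residues, $R\pi_*\omega_\pi(\sum s_j)$ and $R\pi_*\omega_\pi(\sum_{j\ne b}s_j)$ are trivial bundles in degree $0$, the second of rank $n+r-1$. Induction on $r$ gives the vanishing statements and the dimension $n(n+1)\cdots(n+r-1)$.

This is also the number of the forms $\omega_{\mathbf w}dt$. They are logarithmic and have no poles along $D_0$. They are independent, as one sees by taking successive residues at $t_i=z_a$.
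\end{proof}

\subsection{Lifting to logarithmic forms}
Let $\operatorname{Fr}:Y\to Y'$ be the relative Frobenius map. Thus $Y'$ is the same variety for the points $y_a$, with coordinates $x$. Since $p>r$ and $(Y,D)$ lifts, the theorem of Deligne and Illusie \cite[4.2.3]{DI} gives $\operatorname{Fr}_*\Om^\bullet\simeq\bigoplus\Om^i_{Y'}[-i]$, compatibly with the Cartier isomorphism. For a divisor $G$ supported on $D$, the inclusion $\Om^\bullet(p\lfloor G/p\rfloor)\subset\Om^\bullet(G)$ is a quasi-isomorphism \cite[Lemma 3.3]{H}. Hence
\begin{equation}\label{DI}
\operatorname{Fr}_*\Om^\bullet(G)\simeq\bigoplus_i\Om^i_{Y'}(\lfloor G/p\rfloor)[-i].
\end{equation}
Take $G=-\operatorname{div}\Phi-D+D_\infty$. Multiplication by $\Phi$ identifies $\Om^\bullet(G)$ with the complex $\Om^\bullet(D_\infty-D)$ with differential $\nabla=d+d\log\Phi$.

The $\Sigma$-skew-invariant sections of $\Om^r_{Y'}(\lfloor G/p\rfloor)$ are exactly the forms $u\,dx$ with $u\in S_y$. Indeed, the conditions along $D-D_0$ are \eqref{S}, and those along $D_0$ follow from the conditions on the diagonals.

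Let $u\in S_y$. By \eqref{DI}, there is a class in $\HH^r(\Om^\bullet(D_\infty-D),\nabla)$ which the Cartier map sends to $u\,dx$. By averaging, we make it skew-invariant. By Lemma \ref{coh}, its image in $\HH^r(\Om^\bullet(-D_0),\nabla)$ is represented by a unique form $w\,dt$ with $w=\sum\xi_{\mathbf w}\omega_{\mathbf w}$. The function $w$ is $\Sigma$-invariant. Restricting to $Y\setminus D$, we get
\begin{equation}\label{Cw}
C(\Phi w)=u.
\end{equation}

Let $\tilde L$ be the tensor product of $n$ free modules of rank one over the free associative algebra on the Chevalley generators of $\n_-$. Let $\tilde W$ be the weight function with values in $\tilde L$. Since $\xi_{\mathbf w}$ is constant on $\Sigma$-orbits, $w=\xi(\tilde W)$ for a linear function $\xi$ on the relevant weight space of $\tilde L$.

\subsection{Residues}

\begin{lem}\label{desc}
The function $\xi$ factors through $L$.
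\end{lem}
\begin{proof}
Under our assumptions Kostant's theorem holds modulo $p$ \cite[Theorem 2.1]{PT}. That is, for $\La=0,\La_1,\dots,\La_n$, the $i$-th homology of $\n_-$ with coefficients in the Weyl module of weight $\La$ has the weights $\sigma(\La+\rho)-\rho$, each once, where $\sigma$ runs over the Weyl group elements of length $i$. So the kernel of $\tilde L\to L$ is generated by the usual relations
\[
f^mv_a,\quad m=1+\langle\La_a,\alpha^\vee\rangle,\qquad\qquad(\operatorname{ad}f)^mf_j,\quad m=1-\langle\beta_j,\alpha^\vee\rangle.
\]
Here $f$ is the generator of weight $-\alpha$, and $\beta_j\ne\alpha$.

Fix a relation that occurs in our weight. Choose a set $I$ of $m$ indices with $\beta_i=\alpha$, and put $b=z_a$ or $b=t_j$, respectively. Let $w'$ be the iterated residue of $w$ at $t_i=b$, $i\in I$. By \eqref{pf}, $w'$ is the value of $\xi$ on the weight function of the remaining variables $t'$, with the relation substituted for $v_a$ or $f_j$. The functions $\omega_{\mathbf w'}(t')$ are independent, so it suffices to prove $w'=0$.

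Let $E\cong\overline M_{0,m+2}\times Y_{r-m}$ be the component of $D$ on which the $t_i$, $i\in I$, collide with $b$. Modulo $p$,
\[
\ord_E\Phi\equiv\ga\Big(\tbinom m2(\alpha,\alpha)-m(m-1)\tfrac{(\alpha,\alpha)}2\Big)=0.
\]
So the residue along $E$ is a map of complexes from $(\Om^\bullet(-D_0),\nabla)$ to the external product of twisted complexes $\Om^\bullet_{\overline M_{0,m+2}}$ and $\Om^\bullet_{Y_{r-m}}(-D_0)$, shifted by one. It kills $\Om^\bullet(D_\infty-D)$. Hence the residue of $w\,dt$ has zero class.

By \eqref{pf}, $w$ has no poles at $t_i=t_{i'}$ for $i,i'\in I$. So this residue is $\pm\eta\boxtimes w'dt'$, where $\eta$ is the invariant volume form of the torus $T=\mathbb G_m^{\,m}/\mathbb G_m$ with homogeneous coordinates $t_i-b$.

We claim that $\eta$ has nonzero class. This is clear for $m=1$. For $m\ge2$, if the class is zero, then $\eta=\nabla\psi$ with a global logarithmic form $\psi$, by Lemma \ref{coh} applied to $\overline M_{0,m+2}$. Averaging over $S_m$, we make $\psi$ skew-invariant. A transposition fixes the residue along $t_i=t_{i'}$, so this residue is zero. Thus $\psi$ is regular on $T$ with logarithmic poles, that is, it is an invariant $(m-2)$-form on $T$. These forms make up the standard representation of $S_m$ tensored with the sign. It has no skew-invariants, since $p\nmid m$. So $\psi=0$, a contradiction.

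By the K\"unneth formula, $w'dt'$ has zero class in $\HH^{r-m}(Y_{r-m},\Om^\bullet(-D_0),\nabla)$. By Lemma \ref{coh}, $w'=0$.
\end{proof}

\subsection{Proof of Theorem \ref{B}}
By \eqref{Cw} and Lemma \ref{desc}, every $u\in S_y$ is a linear combination of coordinates of $C(\Phi W)$. Theorem \ref{in} gives the opposite inclusion.

The sheaf $\Om^i(D_\infty-D)$ is Serre dual to $\Om^{r-i}(-D_\infty)$. So Lemma \ref{coh} gives $\HH^j(Y,\Om^\bullet(G))=0$ for $j>r$. By \eqref{DI}, the line bundle $\Om^r_{Y'}(\lfloor G/p\rfloor)$ has no higher cohomology.

This line bundle is defined on the family of varieties $Y'$ over $\Z_{(p)}[y_0,\dots,y_n,\prod(y_a-y_b)^{-1}]$. By cohomology and base change, its spaces of sections form a vector bundle near the fiber of characteristic $p$. The same holds for their skew-invariant parts $S_y$, since $p\nmid|\Sigma|$. Hence $\dim S_y$ is constant in characteristic $p$ and equals the generic dimension over $\C$.

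Taking $z$ generic, we see that the $u$-coordinates of $C(\Phi W)$, in a basis of $S_y$ defined over $\F_p(y)$, are independent and span $\M\otimes_\Oc\F_p(y)$. So this dimension is the rank of $\M$. \qed

\end{document}
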